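# The Competition Complexity of Matroid and Matching Prophet Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many independent copies of an instance does an online algorithm need in order to earn a $1-\varepsilon$ fraction of what a prophet earns on one copy? For a single item, the answer is known to be $\Theta(\log\log\frac1\varepsilon)$. It was left open whether this rate survives combinatorial constraints, where the known bounds are $O(\log\frac1\varepsilon)$.

We show that for matroids the answer is $\log_2\log_2\frac1\varepsilon$ up to an additive constant. Our posted-price algorithm has two parts: (i) nine copies that build up a surplus, and (ii) a sequence of *quantile-based* thresholds whose losses this surplus pays for. The same framework gives $O((\log\log\frac1\varepsilon)^5)$ copies for bipartite matching. For XOS auctions, we prove that the logarithmic bound is tight.

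## 1 Introduction

A prophet inequality compares an online algorithm, which sees independent random values one at a time and accepts or rejects each on the spot, with a prophet who sees all of them in advance. With one item, the algorithm can secure half of the prophet's expected value and no more [KS78]. The same ratio is optimal for matroids [KW12] and for auctions with XOS buyers [FGL15].

Following Bulow and Klemperer [BK96], one can instead ask how much larger the market must be for the gap to close. Brustle, Correa, Dütting, Ezra, Feldman and Verdugo [BCD+24] let the algorithm see $k$ independent copies of the input, one after another, while the supply stays fixed. The *competition complexity* is the least $k$ for which the algorithm earns a $1-\varepsilon$ fraction of the prophet's value on one copy.

For one item they proved that the answer is $\Theta(\log\log\frac1\varepsilon)$, so the error falls doubly exponentially in $k$. They also gave $O(\log\frac1\varepsilon)$ bounds for bipartite matching and XOS auctions. Their work leaves two questions:

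1. *Does the doubly exponential rate hold under combinatorial constraints, such as matroids and matchings?*
2. *Is there a setting in which logarithmically many copies are necessary?*

We settle the first question for matroids, settle it for matchings up to a constant power, and answer the second affirmatively.

| Setting | Lower bound | Upper bound |
|---|---|---|
| Matroids (Theorems 3.1, B.1) | $\log_2\log_2\frac1\varepsilon-2$ | $\lceil\log_2\log_2\frac1\varepsilon\rceil+9$ |
| Bipartite matching (Theorems 4.1, B.1) | $\log_2\log_2\frac1\varepsilon-2$ | $O((\log\log\frac1\varepsilon)^5)$ |
| XOS auctions (Theorem C.1) | $\frac12\log_2\frac1\varepsilon-1$ | $O(\log\frac1\varepsilon)$ [BCD+24] |

To our knowledge, no sublogarithmic bound was known for general matroids or for matchings. The exact rate for matchings remains open, and we make no claims about running time.

The standard techniques fall short for the following reasons.

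- Contention resolution [FSZ16] competes with the ex-ante relaxation, which has a *benchmark issue*. If $n$ values each equal $1$ with probability $1/n$, the relaxation is worth $1$. For large $n$, all $k$ copies are zero with probability about $e^{-k}$.
- The single-item solution lowers its threshold along a doubly exponential sequence of quantiles [BCD+24]. Under combinatorial constraints this has an *interference issue*. In a matroid, cheap elements can span a valuable one. In a matching, unsold items compete for the same buyers.

Our starting point is an idea of Fu, Lu, Tang, Wu, Wu and Zhang [FLT+24], developed for learning matroid prophet inequalities from samples. They give each element a quantile of its exchange value as a threshold. They then compare the random optimum with one deterministic basis through a weighted exchange lemma. We use that comparison to bound the total cost of lowering the thresholds to an extreme quantile, and we use the deterministic basis to stop interference (Section 3).

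For matchings we need one more ingredient. Sandwiching the process against one with slightly fewer buyers shows that unsold items rarely form large clusters (Section 4).

### 1.1 Further Related Works

The term competition complexity is due to Eden et al. [EFF+17]. Brustle et al. [BCDV22] study it for pricing with i.i.d. buyers, and Ezra and Garbuz [EG25] for one item with correlated values.

Another line of work gives the algorithm samples in place of distributions. One sample now suffices for the optimal ratio $\frac12$ on every matroid [ABH+26], and $O(\log\log m)$ samples suffice for truthful XOS auctions with $m$ items [RS26]. Samples cannot be selected, so those results do not pass the ratio $\frac12$.

## 2 Preliminaries

We write $x^+=\max\{x,0\}$ and $t(W)=\sum_{b\in W}t_b$. All values are nonnegative and have finite means.

**Prophet inequalities with copies.** The algorithm knows the distributions and sees $k$ independent copies of the input in sequence. The order inside each copy is arbitrary but fixed in advance. The benchmark is the expected offline optimum of one copy.

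**Matroids.** Each element $e$ of a matroid $\mathcal M$ has an independent value $v_e$ and appears once in every copy. An element can be accepted at most once, and the accepted set must be independent. We write $\operatorname{rank}(X\mid Y)=\operatorname{rank}(X\cup Y)-\operatorname{rank}(Y)$.

**Matchings and auctions.** The items are fixed, and each copy brings $n$ fresh independent buyers. In bipartite matching, buyer $i$ has a random vector $v_i=(v_{ij})_j$ and receives at most one item. In an XOS auction, a buyer's valuation is a maximum of nonnegative additive functions, and she may receive any set of unsold items.

**Quantiles.** For a random variable $\tau\ge0$ with mean $t$, and $q\in(0,1)$, let
$$\pi(q)=\min\big\{t,\ \max\{x\ge0:\Pr[\tau<x]\le q\}\big\}.$$

**Fact 2.1.** *The function $\pi$ is nondecreasing, $\Pr[\tau<\pi(q)]\le q$, and $t-\pi(q)\le \mathbf E[(t-\tau)^+]/q$.*

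*Proof.* The first two claims are immediate. If $\pi(q)<t$, then $\Pr[\tau\le\pi(q)]\ge q$, which gives the third. ∎

## 3 Matroid Prophet Inequalities with Few Copies

**Theorem 3.1.** *For every matroid and every integer $h\ge1$, a posted-price algorithm with $h+9$ copies earns at least a $1-2^{-2^h}$ fraction of the prophet's value on one copy.*

### 3.1 Overview of Our Techniques

**One item.** Let $\tau$ be the largest value in a copy and let $t=\mathbf E\tau$. Posting the price $t$ loses nothing, because a sale earns at least what the item is worth to the prophet. A copy offered this price also contains an expected surplus of at least $\Delta=\mathbf E(\tau-t)^+=\mathbf E(t-\tau)^+$.

Now suppose the item is still unsold with probability $\delta$. By Fact 2.1, lowering the price to $\pi(q)$ costs at most $\delta\Delta/q$. It reduces the probability of no sale to $\delta q$. We can therefore afford $q$ only slightly above $\delta$, and each copy nearly squares the error.

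**Our approach.** The first phase uses the marginal prices of Kleinberg and Weinberg [KW12], without their factor $\frac12$. The second phase fixes a basis $W$ and treats each of its elements as one item with its own quantile thresholds.

**Main difficulty.** Two steps do not follow from the single-item case. First, the quantities $\Delta$ of all elements of $W$ must be paid for by one surplus. This is where we use the exchange argument of [FLT+24]. Second, the elements of $W$ must be spanned at the single-item rate despite interference. We achieve this by protecting, against each arrival, the part of $W$ whose thresholds exceed its value. Protection by contraction goes back to [FSZ16].

### 3.2 The Algorithm

Let $R_x(v)=\{e:v_e\ge x\}$. For an independent set $A$, the optimum of the contraction $\mathcal M/A$ is
$$\mathrm{OPT}(v\mid A)=\int_0^\infty\operatorname{rank}(R_x(v)\mid A)\,dx .$$
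For $e\notin\operatorname{span}(A)$, define the *exchange value*
$$\tau_e(v\mid A)=\mathrm{OPT}(v\mid A)-\mathrm{OPT}(v\mid A+e)=\max\{x\ge0: e\in\operatorname{span}(A\cup R_x(v))\}.\tag{1}$$
The second equality holds because contracting $e$ lowers the integrand by one exactly when $e\in\operatorname{span}(A\cup R_x(v))$. Set
$$\Phi(A)=\mathbf E\,\mathrm{OPT}(v\mid A),\qquad t_e(A)=\mathbf E\,\tau_e(v\mid A),\qquad \sigma(A)=\sum_e\mathbf E\,(v_e-t_e(A))^+,$$
where $t_e(A)=\infty$ if $e\in\operatorname{span}(A)$. By (1), the prices $t_e(A)$ can only rise as $A$ grows.

**Phase 1.** During the first nine copies, accept $e$ if $v_e\ge t_e(A)$, where $A$ is the set accepted so far. Let $A^\circ$ be the resulting set.

**Lemma 3.2.** *The expected value earned in Phase 1 is at least $\Phi(\emptyset)-\mathbf E\,\Phi(A^\circ)+9\,\mathbf E\,\sigma(A^\circ)$.*

*Proof.* Since $t_e(A)=\Phi(A)-\Phi(A+e)$, the prices paid sum to $\Phi(\emptyset)-\Phi(A^\circ)$. Each arrival adds $(v_e-t_e(A))^+$ on top of this. Given the past, its expectation is $s_e(A):=\mathbf E(v_e-t_e(A))^+$, and $s_e(A)\ge s_e(A^\circ)$ because $A\subseteq A^\circ$. Sum over the nine copies. ∎

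**Phase 2.** Condition on $A^\circ$, and work in $\mathcal M/A^\circ$ with its loops deleted. We drop $A^\circ$ from the notation and write $\Phi,\sigma,t_e,\tau_e$. Let $W$ be a basis maximizing $t(W)$, and let
$$q_s=2^{-2^{s-1}-1},\qquad \delta_s=q_1\cdots q_s=2^{-(2^s+s-1)},\qquad\delta_0=1 .$$
For $b\in W$ and $1\le s\le h$, let $\pi^s_b$ be the quantile $\pi(q_s)$ of $\tau_b$. Put $\pi_b^{h+1}=0$.

Phase 2 uses $h$ copies. Let $A$ now be the set accepted in this phase. In copy $s$, accept an element $e$ of value $w$ if and only if
$$e\notin\operatorname{span}\big(A\cup\{b\in W:\pi_b^s>w\}\big).\tag{2}$$
This keeps $A$ independent. The condition is monotone in $w$, so it is a posted price.

The analysis rests on two lemmas, proved in Sections 3.3 and 3.4.

**Lemma 3.3.** *We have $\Phi\le t(W)+\sigma$ and $\sum_{b\in W}\mathbf E(t_b-\tau_b)^+\le\sigma$.*

**Lemma 3.4.** *The expected value earned in Phase 2 is at least*
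$$V:=\pi^1(W)-\sum_{s=1}^h\delta_s\big(\pi^1(W)-\pi^{s+1}(W)\big).$$

The next calculation does not use the matroid or the particular values of $q_s$ and $\delta_s$. We will reuse it for matchings.

**Lemma 3.5.** *If the two inequalities of Lemma 3.3 hold, $\delta_0=1$, and $\delta_1,\dots,\delta_h\in[0,1]$, then*
$$V\ge(1-\delta_h)\Phi-\Big(1+\sum_{s=0}^{h-1}\frac{\delta_s}{q_{s+1}}\Big)\sigma .$$

*Proof.* By Fact 2.1, $t(W)-\pi^s(W)\le\sigma/q_s$ for $s\le h$. Hence $\pi^1(W)\ge\Phi-\sigma-\sigma/q_1$. Since $\pi^1(W)\le t(W)$, we also have $\pi^1(W)-\pi^{s+1}(W)\le\sigma/q_{s+1}$ for $s<h$. Substitute these into
$$V=(1-\delta_h)\pi^1(W)-\sum_{s=1}^{h-1}\delta_s\big(\pi^1(W)-\pi^{s+1}(W)\big).\qquad∎$$

*Proof of Theorem 3.1.* We have $\delta_s/q_{s+1}=2^{2-s}$, and these terms sum to at most $8$. Given $A^\circ$, Phase 2 therefore earns at least $(1-\delta_h)\Phi(A^\circ)-9\sigma(A^\circ)$. Adding Lemma 3.2, the algorithm earns at least
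$$\Phi(\emptyset)-\delta_h\,\mathbf E\,\Phi(A^\circ)\ge(1-\delta_h)\,\Phi(\emptyset).$$
Finally, $\delta_h\le2^{-2^h}$. ∎

### 3.3 Proof of Lemma 3.3

We use the following exchange lemma of Buchbinder, Feldman and Garg.

**Lemma 3.6** ([BFG19, Lemma 2.4]; see also [FLT+24])**.** *Let $W$ be a maximum-weight basis for nonnegative weights $t$, and let $B$ be any basis. There is a bijection $f:W\to B$ such that, for every $b\in W$, the set $B-f(b)+b$ is a basis and $t_{f(b)}\le t_b$.*

*Proof of Lemma 3.3.* Fix $v$ and a basis $B$ of maximum value. Then
$$v(B)\le t(B)+\sum_e(v_e-t_e)^+\le t(W)+\sum_e(v_e-t_e)^+ .$$
Taking expectations gives the first inequality.

For the second, take $f$ from Lemma 3.6. The set $B-f(b)$ is independent after contracting $b$, so (1) gives $\tau_b\le v_{f(b)}$. Together with $t_{f(b)}\le t_b$, this yields
$$\sum_{b\in W}(\tau_b-t_b)^+\le\sum_{b\in W}(v_{f(b)}-t_{f(b)})^+\le\sum_e(v_e-t_e)^+ .$$
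Take expectations. Since $t_b=\mathbf E\tau_b$, we have $\mathbf E(\tau_b-t_b)^+=\mathbf E(t_b-\tau_b)^+$. ∎

### 3.4 Proof of Lemma 3.4

Fix a level $x>0$ and let $W_s=\{b\in W:\pi^s_b\ge x\}$. Then $W_1\supseteq\dots\supseteq W_{h+1}=\emptyset$. Let $A_s$ be the set accepted in the first $s$ copies of Phase 2.

**Lemma 3.7.** *For every fixed set $Z$ and every $s\le h$,*
$$\mathbf E\big[\operatorname{rank}(W_s\mid Z\cup A_s)\ \big|\ A_{s-1}\big]\le q_s\operatorname{rank}(W_s\mid Z\cup A_{s-1}).$$

*Proof.* List $W_s$ as $b_1,b_2,\dots$ in nonincreasing order of $\pi^s$. For any set $Y$, the quantity $\operatorname{rank}(W_s\mid Y)$ counts the indices $i$ with $b_i\notin\operatorname{span}(Y\cup\{b_1,\dots,b_{i-1}\})$. An index counted for $Y=Z\cup A_s$ is also counted for $Y=Z\cup A_{s-1}$. It thus suffices to show that each $i$ is counted for $Z\cup A_s$ with conditional probability at most $q_s$.

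Let $v$ be the values in copy $s$, and put $p=\pi^s_{b_i}$. By Fact 2.1 and (1), $b_i\in\operatorname{span}(R_p(v))$ with probability at least $1-q_s$. Every $e\in R_p(v)$ was either accepted or rejected by (2). In both cases,
$$e\in\operatorname{span}\big(A_s\cup\{b:\pi_b^s>v_e\}\big)\subseteq\operatorname{span}\big(A_s\cup\{b_1,\dots,b_{i-1}\}\big).$$
So $i$ is not counted when $b_i\in\operatorname{span}(R_p(v))$. ∎

*Proof of Lemma 3.4.* Let $G(x)$ be the number of elements accepted in Phase 2 with value at least $x$. By (2), an element accepted in copy $s$ with value below $x$ lies outside $\operatorname{span}(A\cup W_s)$. It therefore leaves $\operatorname{rank}(W_s\mid A)$ unchanged. Any other acceptance lowers this rank by at most one. Hence
$$G(x)\ge\sum_{s=1}^h\big[\operatorname{rank}(W_s\mid A_{s-1})-\operatorname{rank}(W_s\mid A_s)\big]=|W_1|-\sum_{s=1}^h\operatorname{rank}(W_s\mid W_{s+1}\cup A_s).$$

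The set $Z=W_{s+1}$ is deterministic. Apply Lemma 3.7 with this $Z$ to copies $s,s-1,\dots,1$, using $W_u\subseteq W_{u-1}$ between consecutive applications. This gives
$$\mathbf E\operatorname{rank}(W_s\mid W_{s+1}\cup A_s)\le\delta_s\operatorname{rank}(W_1\mid W_{s+1})=\delta_s\big(|W_1|-|W_{s+1}|\big).$$

Now integrate over $x>0$. The integral of $G(x)$ is the value earned, and the integral of $|W_s|$ is $\pi^s(W)$. ∎

## 4 Bipartite Matching with Few Copies

**Theorem 4.1.** *For bipartite matching and $\varepsilon\le\frac1{16}$, an online algorithm with $O((\log\log\frac1\varepsilon)^5)$ copies earns a $1-\varepsilon$ fraction of the prophet's value on one copy.*

### 4.1 Reduction to Selling at Quantile Thresholds

For a set $I$ of items, let $\mathrm{OPT}(v,I)$ be the maximum weight of a matching into $I$, and let $\Phi(I)$ be its mean. For $j\in I$, define
$$\tau_j=\mathrm{OPT}(v,I)-\mathrm{OPT}(v,I-j),\qquad t_j(I)=\mathbf E\tau_j,\qquad\sigma(I)=\sum_i\mathbf E\max_{j\in I}(v_{ij}-t_j(I))^+ .$$
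The function $\mathrm{OPT}(v,\cdot)$ is submodular [Sha62], so prices rise as $I$ shrinks.

**Phase 1.** For four copies, let each buyer take an item maximizing $v_{ij}-t_j(I)$, if this is nonnegative. Here $I$ is the current unsold set. Let $J$ be the set of all items and $W$ the set left at the end. The proof of Lemma 3.2 shows that this phase earns at least
$$\Phi(J)-\mathbf E\,\Phi(W)+4\,\mathbf E\,\sigma(W).\tag{3}$$

From now on, condition on $W$ and define $\Phi,\sigma,\tau_j,t_j$ with respect to it. Add zero-valued dummy buyers to each copy, so that we can fix an optimal matching $M(v)$ that covers $W$. Selling to a dummy means discarding the item.

If $(i,j)\in M(v)$, then $\tau_j\le v_{ij}$. Both $\mathrm{OPT}(v,W)-t(W)$ and $\sum_j(\tau_j-t_j)^+$ are therefore at most $\sum_{(i,j)\in M(v)}(v_{ij}-t_j)^+$, whose mean is at most $\sigma$. So both inequalities of Lemma 3.3 hold here too.

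**Candidate lists.** Phase 2 has $h$ *stages*. Stage $s$ has a quantile $q_s$, thresholds $\pi_j^s$ equal to the quantiles $\pi(q_s)$ of the $\tau_j$, and a list length $L_s$. Let $M_s(v)$ consist of the edges of $M(v)$ with $v_{ij}\ge\pi^s_j$. By Fact 2.1, it covers each item with probability at least $1-q_s$. Put
$$x_{ij}(v_i)=\Pr[(i,j)\in M_s(v)\mid v_i].$$

An arriving buyer $i$ makes $L_s$ independent draws. Each draw equals $j$ with probability $x_{ij}(v_i)$ and is empty with the remaining probability. She receives the first unsold item on this list, if there is one. Lists drawn from offline statistics appear in [MOS12], and sampled optimal matchings are used as sparsifiers in [BFHR19].

An item sold in stage $s$ earns at least $\pi^s_j$. It remains to show that items are sold quickly.

### 4.2 Against Clustering Using Spare Copies

**Toy example.** Suppose each item has its own buyer, whose list has length $L$. Suppose also that items are unsold independently with probability $\delta$. An unsold item survives the next copy only if its buyer takes a different unsold item, which has probability at most $L\delta$. So the error nearly squares.

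In general, the unsold items are correlated. An item that survives may typically have surviving competitors as well.

**Our construction.** If a small set $T$ of items survives a round, then its buyers typically took $|T|$ other items. Going backwards through $\ell$ rounds, one survivor forces a cluster of $2^\ell$ unsold items. We rule out such clusters by comparing the process with one that has a little less demand.

The comparison uses the following variant of the bicriterion concentration inequality of Alon et al. [AGP+25]. It is proved in Appendix A.

**Lemma 4.2.** *Let $X$ be a finite array of independent random entries, with $g$ entries in each row. Let $F$ be a bounded function of arrays in which entries may be blank. Suppose that blanking any entry raises $F$ by an amount in $[0,1]$. Obtain $X'$ from $X$ by blanking one independent, uniformly random entry in each row. Then, for $a\ge0$,*
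$$\Pr[F(X)\ge\mathbf E F(X')+a]\le e^{-a/g}.$$

**Observation 4.3.** *Fix all lists and the arrival order. Deleting one buyer adds at most one item to the final unsold set and removes none.*

*Proof.* Suppose the two runs have unsold sets $I$ and $I+j$. If the next buyer does not take $j$ in the second run, she acts identically in both. Otherwise the second set becomes $I$, and the first loses at most one item. Once the two sets are equal, they stay equal. ∎

### 4.3 Proof of Theorem 4.1

**Parameters.** Let $y^*=\log_2\frac1\varepsilon$, $\ell=\max\{40,\lceil2\log_2y^*\rceil\}$ and $K=2^\ell$. Define
$$y_1=30\ell^2,\quad z_s=\Big\lfloor\frac{y_s}{5\ell}\Big\rfloor,\quad y_{s+1}=y_s+\frac{z_s}2,\quad\delta_s=2^{-y_s},\quad\lambda_s=2^{z_s}.$$
Let $h$ be the first index with $y_h\ge y^*$. We have $z_s\ge6\ell$, so $\lambda_s\ge K^6$. Also $y_{s+1}\ge(1+\frac1{20\ell})y_s$, so $y_s$ doubles within every $20\ell$ steps. Since $y^*\le2^{\ell/2}$, it follows that $h\le11\ell^2$.

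Stage 1 has $2y_1$ *rounds*, with $q_1=\frac12$ and $L_1=1$. For $1\le s<h$, stage $s+1$ has $\ell$ rounds, with $q_{s+1}=1/\lambda_s$ and $L_{s+1}=\lambda_s^4$. Each round consists of $h$ copies, so the algorithm uses $O(\ell^5)$ copies in total.

For the analysis, a *$g$-process* has the same stages and lists, but each round contains $g$ independent copies of every buyer, in an arbitrary fixed order. The algorithm runs an $h$-process.

**Partners.** Consider a round of stage $s+1$, and write $\lambda=\lambda_s$. Designate one copy of each buyer in the round. The following definitions involve only these copies.

Call a pair $(i,j)$ *light* if $x_{ij}(v_i)<\lambda^{-3}$. Call item $j$ *rich* if
$$\sum_i\mathbf E\big[x_{ij}(v_i)\,\mathbf 1\{(i,j)\text{ is light}\}\big]\ge\lambda^{-2}.$$

- A rich item is *good* if at least $K$ buyers list it. Its *partners* are the first $K$ of them.
- Any other item is *good* if $M_{s+1}(v)$ matches it to a buyer who lists it. That buyer is its only partner.

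Let $\Gamma(j)$ be the set of items listed by the partners of $j$ if $j$ is good, and let $\Gamma(j)=\{j\}$ otherwise. Then $j\in\Gamma(j)$ and $|\Gamma(j)|\le K\lambda^4$. For a set $T$, let $\Gamma(T)=\bigcup_{j\in T}\Gamma(j)$.

**Lemma 4.4.** *Each item is good with probability at least $1-8/\lambda$. If $T$ is a set of at most $K$ good items, all unsold at the end of the round, then at least $2|T|$ items of $\Gamma(T)$ were unsold at its start.*

*Proof.* For $x<\lambda^{-3}$, concavity gives $1-(1-x)^{\lambda^4}\ge x\lambda^3(1-e^{-\lambda})\ge x\lambda^3/2$. The number of buyers listing a rich item is thus a sum of independent indicators with mean $\mu\ge\lambda/2\ge2K$. By Chebyshev's inequality, it is below $K$ with probability at most $4/\mu\le8/\lambda$.

An item that is not rich can fail to be good in three ways:

- It is uncovered, with probability at most $1/\lambda$.
- It is covered by a light pair, with probability less than $\lambda^{-2}$.
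- It is covered by a pair that is not light, but is missing from that buyer's list. This has probability at most $e^{-\lambda}$.

These sum to at most $3/\lambda$.

For the second claim, choose distinct partners for the items of $T$. The items that are not rich already have distinct partners. Each rich item has $K\ge|T|$ options, so the rest can be chosen greedily. Every chosen partner lists an item that stays unsold, so she received some item from her list. These $|T|$ items are distinct, lie in $\Gamma(T)\setminus T$, and were unsold at the start of the round. ∎

**Lemma 4.5.** *For $1\le s\le g\le h$, in every $g$-process, each item is unsold after stage $s$ with probability at most $\delta_s$.*

*Proof.* We use induction on $s$. In a round of stage 1, an item $j$ is listed by nobody with probability at most $\prod_i(1-\mathbf Ex_{ij})\le e^{-1/2}$. A listed item is sold by the end of the round. So $j$ survives $2y_1$ rounds with probability at most $e^{-y_1}\le\delta_1$.

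Now let $s+1\le g\le h$, and write $\lambda=\lambda_s$. Let $Y$ be the set unsold after stage $s$, and fix an item $j$. Let $\Gamma_b$ be the map $\Gamma$ of round $b$ in stage $s+1$. Define, backwards in time,
$$B_\ell=\{j\},\qquad B_{b-1}=\Gamma_b(B_b).$$
The set $B_b$ depends only on the rounds after $b$. Moreover, $B_b\subseteq B_0$ and $|B_0|\le(K\lambda^4)^\ell\le\lambda^{5\ell}\le1/\delta_s$.

Suppose that $j$ survives the stage and that, for every $b\ge1$, all items of $Y\cap B_b$ are good in round $b$. Applying Lemma 4.4 for $b=\ell,\dots,1$ gives $2^{\ell-b+1}$ items of $B_{b-1}$ that are unsold at the start of round $b$. In particular, $|Y\cap B_0|\ge K$. So $j$ can survive only in one of the following two cases.

- **Case 1: $|Y\cap B_0|\ge K$.** The set $B_0$ is independent of the first $s$ stages, so we may fix it. Apply Lemma 4.2 to $F=|Y\cap B_0|$, with one row for the $g$ copies of each buyer in each earlier round. Blanking an entry deletes that copy, and Observation 4.3 gives the hypothesis.

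  Given the blanked positions, $X'$ is a $(g-1)$-process. By induction, $\mathbf EF(X')\le\delta_s|B_0|\le1$. This case therefore has probability at most $e^{-(K-1)/g}$. Since $y_{s+1}\le2y^*$ and $\ell\ge40$,
$$g\,(y_{s+1}+1)\le33\,\ell^2\,2^{\ell/2}\le K-1 .$$
  So the probability is at most $\delta_{s+1}/2$.

- **Case 2: $j\in Y$ and, for some $b\ge1$, the set $Y\cap B_b$ has fewer than $K$ items, one of which is not good in round $b$.** Round $b$ is independent of $(Y,B_b)$. By induction, Lemma 4.4 and a union bound, this case has probability at most
$$\delta_s\cdot\ell K\cdot\frac8\lambda\le\frac{\delta_s}{2\sqrt\lambda}=\frac{\delta_{s+1}}2,$$
  where we used $\lambda\ge K^6$.

Adding the two cases completes the induction. ∎

*Proof of Theorem 4.1.* Put $\pi_j^{h+1}=0$. The thresholds are nonincreasing in $s$, and item $j$ earns at least
$$\pi_j^1-\sum_{s=1}^h\mathbf 1\{j\text{ is unsold after stage }s\}\,(\pi_j^s-\pi_j^{s+1}).$$
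By Lemma 4.5, Phase 2 earns at least the quantity $V$ of Lemma 3.4, with the present $\delta_s$. With $\delta_0=1$,
$$1+\sum_{s=0}^{h-1}\frac{\delta_s}{q_{s+1}}\le3+\sum_{s\ge1}2^{-y_s/2}\le4 .$$
Lemma 3.5 gives $V\ge(1-\delta_h)\Phi(W)-4\sigma(W)$. Adding (3) and using $\delta_h\le\varepsilon$, the algorithm earns at least $(1-\varepsilon)\Phi(J)$. ∎

## A Missing Proof from Section 4

*Proof of Lemma 4.2.* Let the rows be $X_1,\dots,X_N$, and define
$$Z_u=\mathbf E\big[F(X_1,\dots,X_u,X'_{u+1},\dots,X'_N)\mid X_1,\dots,X_u\big].$$
Then $Z_0=\mathbf EF(X')$ and $Z_N=F(X)$.

Fix the first $u-1$ rows, and view $Z_u$ as a function $\varphi$ of row $u$. Let $\varphi_c$ be the same function with entry $c$ blanked, so that $0\le\varphi_c-\varphi\le1$. Then $Z_{u-1}=\mathbf E\varphi+D$, where $D=\frac1g\sum_c\mathbf E(\varphi_c-\varphi)$.

Since $\varphi_c$ does not depend on entry $c$, the Efron–Stein inequality [BLM13, Theorem 3.1] gives
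$$\operatorname{Var}\varphi\le\sum_c\mathbf E(\varphi_c-\varphi)^2\le gD .$$
Blanking the whole row gives a constant, so $\varphi$ takes values in an interval of length $g$. Using $e^y\le1+y+y^2$ for $|y|\le1$,
$$\mathbf E\,e^{(\varphi-\mathbf E\varphi)/g}\le1+D/g\le e^{D/g}.$$
Thus $e^{Z_u/g}$ is a supermartingale, and Markov's inequality finishes the proof. ∎

## B A Lower Bound for One Item

Brustle et al. [BCD+24] proved a lower bound of $\Omega(\log\log\frac1\varepsilon)$. We give a short proof with leading constant $1$, which matches Theorem 3.1. One item is a special case of both matroids and matchings.

**Theorem B.1.** *For every $k\ge1$, there is a single-item instance on which no algorithm with $k$ copies earns more than a $1-2^{-3\cdot2^k}$ fraction of the prophet's value.*

*Proof.* Let $a_u=3\cdot2^u-u-3$, so that $a_0=0$ and $a_{u+1}=2a_u+u+2$. For $0\le i\le k$, put $g_i=2^{a_{k-i}-a_k}$. Then $g_0=1$, and we write $\gamma=g_k=2^{-a_k}$. Put $g_{k+1}=0$. The ratios $\rho_i=g_i/g_{i-1}$ increase for $1\le i\le k$. Put $\rho_{k+1}=1$.

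Elements $1,\dots,k+1$ arrive in this order. Element $i$ has value $1-g_i$ or $0$. Element $1$ is never zero, and element $i\ge2$ is zero with probability $\rho_{i-1}/\rho_i$. So all elements after $i$ are zero with probability $\rho_i$.

Define the *loss* as one minus the value obtained. The prophet's expected loss is at most
$$\sum_{i=1}^k\rho_ig_i=\gamma\sum_{u=0}^{k-1}2^{-u-2}\le\gamma/2 .$$

We claim that every algorithm with $i\le k$ copies has expected loss at least $g_i$. This is clear for $i=0$. For $i\ge1$, accepting one of the first $i$ elements of the first copy loses at least $g_i$. If the algorithm accepts none of them, the rest of that copy is zero with probability $\rho_i$. By induction, its expected loss is then at least $\rho_ig_{i-1}=g_i$.

With $k$ copies, the algorithm thus earns at most $1-\gamma\le(1-\gamma/2)^2$, while the prophet earns at least $1-\gamma/2$. Finally, $\gamma/2\ge2^{-3\cdot2^k}$. ∎

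## C Logarithmically Many Copies Are Necessary for XOS Auctions

**Theorem C.1.** *For every $k\ge1$, there is an XOS auction with two i.i.d. buyers on which no algorithm with $k$ copies earns more than a $1-4^{-k-1}$ fraction of the prophet's value.*

*Proof.* Let $p=1/(4k^2)$, and choose $d$ so that $(1-p^2)^d\le\alpha:=4^{-k-1}$. The items are the $m=2^d$ points of $\{0,1\}^d$. Let $H_{i,c}=\{x:x_i=c\}$. Each buyer draws a set $C\subseteq[d]$ containing every coordinate independently with probability $p$. Her valuation is
$$v(S)=\max_{i\in C,\ c\in\{0,1\}}|S\cap H_{i,c}|,$$
or zero if $C$ is empty.

If the two buyers share a coordinate, the prophet gives them opposite half-cubes and earns $m$. The prophet's value is therefore at least $(1-\alpha)m$.

Now consider an online algorithm facing $2k$ buyers. Whenever it serves a buyer with $C\ne\emptyset$, record a half-cube that attains her value. The welfare is at most the size of the union of the recorded half-cubes.

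The set $C$ of the $u$-th buyer contains a previously recorded coordinate with probability at most $(u-1)p$. These bounds sum to at most $\frac12$. So with probability at least $\frac12$, all recorded coordinates are distinct, and the union misses at least $4^{-k}m$ items. The expected welfare is at most $(1-2\alpha)m\le(1-\alpha)^2m$. ∎

**Remark C.2.** For completeness, here is a proof that $\lceil\log_2\frac1\varepsilon\rceil$ copies suffice, using the attenuation idea of [Ala14]. Each arriving buyer samples the other buyers' valuations and requests her bundle in the resulting optimal allocation. In one copy, each item receives at most one request in expectation.

In copy $s$, grant a requested unsold item with probability $2^{-s}$ divided by the probability that the item is still unsold. By induction, every request in copy $s$ is granted with probability exactly $2^{-s}$, conditional on the buyer's valuation and request. The denominator is therefore at least $1-\sum_{u\le s}2^{-u}=2^{-s}$, so the rule is well defined.

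Bounding each valuation below by an additive function that is tight on the requested bundle shows that $k$ copies earn a $1-2^{-k}$ fraction of the prophet's value. With Theorem C.1, the competition complexity of XOS auctions is $\Theta(\log\frac1\varepsilon)$.
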